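\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\title[Hyperbolic Prandtl equations]{On the optimal Gevrey index for the hyperbolic Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical Gevrey index of the hyperbolic Prandtl equations. We first prove that the full quasilinear system, in two and three dimensions, is locally well-posed in the Gevrey-3 class for large data and without structural assumptions. The earlier nonlinear theory required Gevrey-$\frac32$ regularity in the tangential variables and analyticity in the normal one. We then show that the nonlinear problem is ill-posed in every Gevrey class of index larger than $3$. The cause is an instability with growth rate $k^{1/3}$ at frequency $k$, located at a critical point of the velocity profile that moves away from the wall. Finally, for the semilinear hyperbolic Prandtl and hydrostatic Navier--Stokes equations, we prove norm inflation from data that are arbitrarily small in all Gevrey classes of index larger than $2$. The known index $2$ is therefore optimal for these two models, which answers a question of Li and Xu and of Li, Yang and Zhang.
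\end{abstract}
\maketitle

\section{Introduction.}
This paper concerns boundary layers in an incompressible fluid whose stress responds to the strain with a small delay. A relaxation law of Cattaneo type turns the Navier--Stokes equations into a hyperbolic system \cite{RS}. The layer near a no-slip wall is then described by a hyperbolic version of Prandtl's equations \cite{LYZ}. As in the classical theory, the vertical velocity loses one tangential derivative, and the basic question is how much regularity the data must have to compensate.

Our starting point is the work of Raees and Zhao \cite{RZ} on the hydrostatic Navier--Stokes--Maxwell system. They use the wave structure of the magnetic equation and a shrinking Gevrey radius to recover a lost derivative, and they test the resulting index against a localized eigenfunction of a complex harmonic oscillator. We adapt both steps. The wave structure allows the radius to shrink in the normal direction as well as in time, which raises the index from $2$ to $3$. The oscillator that shows this to be sharp is quartic.

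\subsection{The hyperbolic Prandtl systems.}
Let $d\in\{1,2\}$, and let $\Omega=\T^d\times\R_+$ or $\R^d\times\R_+$, with points $(x,y)$. The operators $\nabla$ and $\dv$ act in $x$ only. We take the outer flow to be zero and scale the relaxation time to $1$. The tangential velocity $u\in\R^d$ solves
\begin{equation}\label{HP}
\begin{cases}
\cP(u):=(\p_t+1)\big(\p_tu+u\cdot\nabla u+v\p_yu\big)-\p_y^2u=0,\\
v=v[u]:=-\int_0^y\dv u\,dy',\\
u|_{y=0}=0,\qquad \lim_{y\to\infty}u=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
Dropping the time derivative of the convection term gives the semilinear model, which for $d=1$ reads
\begin{equation}\label{SL}
\begin{cases}
\p_t^2u+\p_tu+u\p_xu+v\p_yu-\p_y^2u+\p_xp=0,&(x,y)\in\T\times I,\\
\p_xu+\p_yv=0,\qquad (u,v)|_{y\in\p I}=0.
\end{cases}
\end{equation}
For $I=\R_+$ and $p=0$ this is the semilinear hyperbolic Prandtl system. For $I=(0,1)$ and an unknown pressure $p(t,x)$ it is the hyperbolic hydrostatic Navier--Stokes system.

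\subsection{The vorticity formulation.}
Put $D=\p_t+u\cdot\nabla+v\p_y$, $\omega=\p_yu$ and $h=Du$. Then \eqref{HP} gives
\begin{equation}\label{vort}
D\omega+\omega\cdot\nabla u-(\dv u)\omega=\p_yh,\qquad (\p_t+1)h=\p_y\omega,\qquad h|_{y=0}=0.
\end{equation}
For $d=1$ the second and third terms cancel. What remains is a symmetric hyperbolic system whose coefficient $v=-\p_x\p_y^{-2}\omega$ loses one derivative in $x$ and contains two integrations in $y$.

In the Gevrey class of index $s$, a radius that decreases in both $t$ and $y$ makes each integration in $t$ or $y$ gain $1/s$ of a tangential derivative. Three integrations are available, which suggests the index $3$. For $d=2$ the stretching terms do not cancel, and a further unknown will be needed.

\subsection{Main results.}
The classical two-dimensional Prandtl equations are well-posed in Sobolev spaces for monotone data \cite{AWXY,MW}. Without structural assumptions they are well-posed in the Gevrey-2 class, in two \cite{DG} and three \cite{LMY} dimensions.

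For the semilinear hyperbolic model, Li and Xu \cite{LX} proved local well-posedness in the Gevrey-2 class. In the strip, small Gevrey-2 data give global solutions \cite{PZ,LY}. Li and Xu asked for the critical index. The question was raised again in \cite{LYZ}, for both the half-space and the strip, with the suggestion that the term $\p_t^2u$ might permit an index larger than $2$.

Less is known about the full system \eqref{HP}. Li, Yang and Zhang \cite{LYZ} proved local well-posedness for data that are Gevrey-$\frac32$ in $x$ and analytic in $y$. To our knowledge this is the best nonlinear result. De Anna, Kortum and Scrobogna \cite{DKS1} reached the Gevrey-3 class for the two-dimensional equation linearized around a shear flow on a strip, where the tangential frequencies decouple.

\subsubsection{Notation and conventions.}
We write $\jy=1+y$ and fix $\ell\ge5$. For $s>1$ and $R>0$, the space $G^s_R$ is defined by the norm
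\[
\|a\|_{G^s_R}=\sup_{\alpha\in\mathbb N^{d+1}}\frac{R^{|\alpha|}}{|\alpha|!^s}\big\|\jy^\ell\p_{x,y}^\alpha a\big\|_{L^2}.
\]
The equation determines all the derivatives $u^{(n)}=\p_t^nu|_{t=0}$ from $(u_0,u_1)$. We call the data \emph{compatible} if every $u^{(n)}$ vanishes at $y=0$. This condition is necessary for the existence of a smooth solution. The constants $C$ may depend on $s$ and $\ell$.

\subsubsection{Statements of the theorems.}

\begin{theorem}[Local well-posedness]\label{thm:wp}
Let $d\in\{1,2\}$, $1<s\le3$ and $R,K>0$. There are $T,R',K'>0$ such that, for all compatible data with $\|(u_0,u_1)\|_{G^s_R}\le K$, the system \eqref{HP} has a solution satisfying
\[
\sup_{0\le t\le T}\|(u,\p_tu)(t)\|_{G^s_{R'}}\le K'.
\]
It is unique among solutions with $(u,\p_tu)\in L^\infty(0,T;G^s_{R''})$ for some $R''>0$. The map from these data to $(u,\p_tu)\in C([0,T];G^s_{R'})$ is continuous.
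\end{theorem}

We turn to instability. For the classical Prandtl equations, G\'erard-Varet and Dormy \cite{GD} found the growth rate $k^{1/2}$ at a nondegenerate critical point of a shear flow; see \cite{DK} for linear ill-posedness in Gevrey spaces. For the linearization of \eqref{HP}, De Anna, Kortum and Scrobogna \cite{DKS2} obtained the rate $k^{1/3}$ over short times and deduced ill-posedness in Sobolev spaces. They point out that this does not imply ill-posedness in Gevrey classes, which they obtain by allowing flows that are unbounded in $y$. Our next result concerns the nonlinear equation and decaying flows.

\begin{theorem}[Ill-posedness]\label{thm:ill}
Let $\Omega=\T\times\R_+$. Let $(U_0(y),U_1(y))$ be compatible data in $G^3_{R_0}$ for some $R_0>0$, and suppose that for some $y_0>0$
\begin{equation}\label{shear}
U_0'\ne0\ \text{ on }[0,y_0),\qquad U_0'(y_0)=0,\qquad U_0''(y_0)\,U_1'(y_0)<0.
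\end{equation}
Let $s>3$ and $R>0$. There are compatible data $(u_0^k,u_1^k)$, of period $2\pi/k$ in $x$, which converge to $(U_0,U_1)$ in $G^s_R$ as $k\to\infty$, and times $t_k=O(k^{\frac1s-\frac13})$, with the following property. If, along a sequence $k\to\infty$, these data have smooth solutions $u^k$ of \eqref{HP} on $[0,t_k]$ of period $2\pi/k$, then
\begin{equation}\label{inflate}
\sup_{0\le t\le t_k}\|(u^k,\p_tu^k)(t)\|_{G^s_{R'}}\longrightarrow\infty\qquad\text{for every }R'>0.
\end{equation}
\end{theorem}

\begin{remark}
A unique solution inherits the symmetries of its data. Hence the statement of Theorem \ref{thm:wp} on $\T^d\times\R_+$ is false for every $s>3$. For $d=2$, use the same data, independent of $x_2$ and with zero second component. We do not claim non-existence for an individual datum.
\end{remark}

\begin{remark}
Condition \eqref{shear} says that the first critical point is nondegenerate and moves away from the wall. It holds for $U_0=\varepsilon ye^{-y^2}$ and $U_1=\varepsilon y^3e^{-y^2}$ with any $\varepsilon\neq0$. These data are odd in $y$, hence compatible. Thus smallness does not restore well-posedness.
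\end{remark}

The semilinear model is less stable than the full one.

\begin{theorem}[Ill-posedness of the semilinear systems]\label{thm:sl}
Let $I=\R_+$ or $I=(0,1)$. There are $t_k\to0$ and solutions $u^k$ of \eqref{SL} on $[0,t_k]$, with $(u^k,\p_tu^k)$ continuous in $t$ and analytic in $x$ with values in $H^1_0(I)\times L^2(I)$, such that
\[
\|(u^k,\p_tu^k)(0)\|_{G^s_R}\to0\quad\text{for all }s>2,\ R>0,\qquad \|\p_x^4u^k(t_k)\|_{L^2}\to\infty .
\]
The data are supported in a fixed compact subset of $\T\times I$.
\end{theorem}

\section{Local well-posedness in Gevrey-3 class}
In this section $1<s\le3$ and $T\le1$. We estimate the linearization of \eqref{HP} around an arbitrary flow and then apply Newton's method.

Let $\p=(\p_t,\nabla)$ denote the derivatives tangent to the wall. We write $\p^ma$ for the tensor of all such derivatives of order $m$, with its Euclidean norm. Let $\mathcal H^\infty$ be the class of functions on $[0,T]\times\Omega$, or on $[-1,T]\times\Omega$, whose derivatives in $(t,x,y)$ all belong to $\jy^{-\ell}L^2$. A function on $[0,T]\times\Omega$ is \emph{flat} if all its derivatives vanish at $t=0$. We extend flat functions by zero to $t<0$.

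For $0<\kappa\le1$, $\Lambda\ge1$ and $\mu\ge0$, define
\begin{align*}
\rho(t,y)&=\kappa\exp\Big(-\Lambda\max(t,0)-\frac y{\jy}\Big),\\
\|a\|_r^2&=\sum_{m\ge0}\frac{(m+1)^{2r}}{m!^{2s}}\big\|e^{-\mu t}\rho^{m+1}\jy^\ell\p^ma\big\|^2_{L^2((0,T)\times\Omega)},\\
[c]&=\sum_{m\ge0}\frac{(m+1)^{10}}{m!^{s}}\sup_{t,x}\big\|\rho^{m}\jy^\ell\p^mc\big\|_{L^2_y\cap L^\infty_y},\qquad \cM(u)=\sum_{i,j\le2}[\p^i\p_y^ju].
\end{align*}
We define $[c]_\infty$ like $[c]$, with $\|\rho^m\p^mc\|_{L^\infty}$ in place of the supremum. We take $\mu=0$ unless stated otherwise, and add a subscript $\kappa$ when this parameter varies. A radius that decreases away from the wall was used for analytic norms in \cite{KVW}.

Lemma \ref{lem:tools} of the Appendix gives, for $0\le r\le9$ and uniformly in $\kappa,\Lambda,\mu,T$,
\begin{gather}
\|ca\|_r\le[c]_\infty\|a\|_r,\qquad \|\p a\|_r\le(\inf\rho)^{-1}\|a\|_{r+s},\label{prod}\\
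\|c\,v[w]\|_{r+1}\le C[c]\,\|\dv w\|_r,\label{gain1}\\
\|c\,v[w]\|_{3}\le C[c]\big(\|\dv w\|_1+\|\dv\p_yw\|_1\big)\qquad\text{if }w|_{y=0}=0.\label{gain2}
\end{gather}
Since $\rho$ is nonincreasing in $y$, we have $[v[u]]_\infty+[\p v[u]]_\infty\le C\cM(u)$. Since the weights are nonincreasing in $t$, we have $\|a\|_r\le\|(\p_t+1)a\|_r$ for flat $a$.

\subsection{Linear system.}
Fix $u\in\mathcal H^\infty$, not necessarily a solution, and define $v$, $\omega$ and $D$ from it. We begin with the system
\begin{equation}\label{basic}
Da-\p_yb=F,\qquad(\p_t+1)b-\p_ya=G,
\end{equation}
with one of the two boundary conditions $a|_{y=0}=0$ or $b|_{y=0}=0$. The system is symmetric hyperbolic, the boundary is noncharacteristic, and either condition is maximally dissipative. By the classical theory \cite{RM}, flat sources $F,G\in\mathcal H^\infty$ give a unique flat solution in $\mathcal H^\infty$. The weight $\jy^\ell$ causes no difficulty, since conjugating by it adds only terms of order zero with bounded smooth coefficients.

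\begin{lemma}\label{lem:basic}
For each $M$ there is $C_M$ such that, if $\cM(u)\le M$ and $\Lambda\ge C_M$, then flat solutions of \eqref{basic} in $\mathcal H^\infty$ satisfy
\[
\Lambda\|(a,b)\|_{r+1}+\mu\|(a,b)\|_r\le C_M\|(F,G)\|_r,\qquad 0\le r\le4,\quad\mu\ge0.
\]
\end{lemma}
\begin{proof}
Let $\pi_m=e^{-\mu t}\rho^{m+1}\jy^\ell$. Then
\[
\p_t\pi_m=-\big(\mu+\Lambda(m+1)\big)\pi_m,\qquad|\p_y\pi_m|\le(m+1+\ell)\pi_m.
\]
Apply $\p^m$ to \eqref{basic} and test with $\pi_m^2\p^m(a,b)$. The field $(u,v)$ is divergence free, the terms on the wall vanish, and the term at $t=T$ is nonnegative. For $\Lambda\ge C(1+\|v\|_{L^\infty})$ we obtain
\begin{equation}\label{mth}
\Big(\mu+\frac\Lambda2(m+1)\Big)\|\pi_m\p^m(a,b)\|_{L^2}\le\|\pi_m\p^m(F,G)\|_{L^2}+\|\pi_m[\p^m,D]a\|_{L^2}.
\end{equation}
In the commutator we substitute $\p_ya=\p_tb+b-G$, which gives
\[
|[\p^m,D]a|\le C\sum_{j=1}^m\binom mj|\p^j(u,v)|\Big(|\p^{m-j+1}(a,b)|+|\p^{m-j}(b,G)|\Big).
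\]
The terms containing $(b,G)$ are estimated as in \eqref{prod}. For the others, put $i=j-1$ and $n=m-i$. Since $\binom mj\le n\binom mi$, we have
\[
\binom mj\frac{(m+1)^r\rho^{m+1}}{m!^s}\le\frac{(i+1)^r\rho^i}{i!^s}\cdot\frac{(n+1)^{r+1}\rho^{n+1}}{n!^s}.
\]
Multiply \eqref{mth} by $(m+1)^r/m!^s$ and take the $\ell^2$ norm over $m\le m_0$. By Young's inequality the commutators contribute at most $CM(\|(a,b)\|_{r+1}+\|G\|_r)$, with both norms truncated at $m_0$. We absorb the first term for large $\Lambda$ and let $m_0\to\infty$.
\end{proof}

We now consider the linearized problem $\cP'(u)w=(\p_t+1)f$ for flat $w$ and $f$. Put $z=v[w]$. The problem is equivalent to
\begin{equation}\label{lin}
Dw-\p_yS=f-w\cdot\nabla u-z\omega,\qquad(\p_t+1)S-\p_yw=0,\qquad w|_{y=0}=0,
\end{equation}
where the second equation defines the flat function $S$.

\begin{proposition}[A priori estimate]\label{prop:apriori}
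Given $M,\kappa_*>0$, there is $\Lambda$ with the following property. Let $\kappa_*\le\kappa\le1$, $T\le1/\Lambda$ and $\cM(u)\le M$. If $w,f\in\mathcal H^\infty$ are flat, satisfy \eqref{lin}, and $\|(w,\p_yw)\|_7<\infty$, then
\[
\|(w,S)\|_4+\|\p_yw\|_3\le\|f\|_6 .
\]
\end{proposition}
\begin{proof}
We have $\inf\rho\ge e^{-2}\kappa_*$ and $s\le3$. Hence $\|\p a\|_r\le C\|a\|_{r+3}$, where throughout this proof $C$ depends on $M$ and $\kappa_*$ but not on $\Lambda$. Write $(a\wedge b)_{ij}=a_ib_j-a_jb_i$, and introduce
\[
q=\omega\wedge w,\qquad \tilde q=\omega\wedge S,\qquad\zeta=\p_yw,\qquad g=\p_yS+f=Dw+w\cdot\nabla u+z\omega .
\]
The functions $q$ and $g$ vanish on the wall. The combination $q$ removes $z$ from the equation; related combinations occur for the classical three-dimensional Prandtl system in \cite{LWY}. Our energy is
\[
\cE=\|(q,\tilde q)\|_5+\|(w,S)\|_4+\|(\zeta,g)\|_3+\|(\dv\zeta,\dv g)\|_1 .
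\]
It is finite by \eqref{prod} and \eqref{gain1}. By \eqref{gain2},
\begin{equation}\label{z}
\|z\omega\|_3+\|z\p_y\omega\|_3\le C\big(\|w\|_4+\|\dv\zeta\|_1\big)\le C\cE.
\end{equation}
Each of the four pairs in $\cE$ solves a system of the form \eqref{basic}.

\smallskip\noindent\emph{Control on $(w,S)$.} Lemma \ref{lem:basic} with $r=3$ and \eqref{z} give
\[
\Lambda\|(w,S)\|_4\le C(\cE+\|f\|_3).
\]

\noindent\emph{Control on $(q,\tilde q)$.} Since $\omega\wedge\omega=0$,
\begin{align*}
Dq-\p_y\tilde q&=\omega\wedge(f-w\cdot\nabla u)+D\omega\wedge w-\p_y\omega\wedge S,\\
(\p_t+1)\tilde q-\p_yq&=\p_t\omega\wedge S-\p_y\omega\wedge w .
\end{align*}
The right sides contain neither $z$ nor derivatives of $(w,S)$. Taking $r=4$, we get
\[
\Lambda\|(q,\tilde q)\|_5\le C(\cE+\|f\|_4).
\]

\noindent\emph{Control on $(\zeta,g)$.} Differentiate the first equation of \eqref{lin} in $y$, and use
\[
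\omega\cdot\nabla w_j-(\dv w)\omega_j=\sum_i\p_{x_i}q_{ij}-(\dv\omega)w_j+w\cdot\nabla\omega_j .
\]
Together with the definition of $g$, this gives
\begin{equation}\label{zeta}
D\zeta_j-\p_yg_j=-\sum_i\p_{x_i}q_{ij}+\mathcal R_j,\qquad(\p_t+1)g-\p_y\zeta=(\p_t+1)f,
\end{equation}
where
\[
\mathcal R=(\dv\omega)w-2w\cdot\nabla\omega+(\dv u)\zeta-\zeta\cdot\nabla u-z\p_y\omega .
\]
We have $\|\mathcal R\|_3\le C\cE$ by \eqref{z}, and $\|\nabla q\|_2\le C\|q\|_5$. Taking $r=2$, we get
\[
\Lambda\|(\zeta,g)\|_3\le C(\cE+\|f\|_5).
\]

\noindent\emph{Control on $(\dv\zeta,\dv g)$.} Take the divergence of \eqref{zeta}. The term containing $q$ disappears, because $q$ is antisymmetric. Using $\p_y\zeta=(\p_t+1)(g-f)$, we find
\begin{align*}
D\dv\zeta-\p_y\dv g&=\dv\mathcal R-\sum_j\Big(\p_{x_j}u\cdot\nabla\zeta_j+\p_{x_j}v\,(\p_t+1)(g_j-f_j)\Big),\\
(\p_t+1)\dv g-\p_y\dv\zeta&=(\p_t+1)\dv f .
\end{align*}
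Taking $r=0$, we get
\[
\Lambda\|(\dv\zeta,\dv g)\|_1\le C\big(\|\mathcal R\|_3+\|(\zeta,g)\|_3+\|f\|_6\big)\le C(\cE+\|f\|_6).
\]

The four bounds add up to $\Lambda\cE\le C(\cE+\|f\|_6)$. It suffices to take $\Lambda\ge\max(2C,C_M)$.
\end{proof}

Put $|f|_\kappa=\|f\|_{0,\kappa}+\|\p_yf\|_{0,\kappa}$.

\begin{proposition}[Solvability]\label{prop:solve}
Let $M,\kappa_*,\Lambda,T$ be as in Proposition \ref{prop:apriori}, and let $\kappa_*\le\kappa'<\kappa\le1$. Suppose that $u\in\mathcal H^\infty$ is defined for $t\in[-1,T]$ and that $\cM_\kappa(u)\le M$. For each flat $f\in\mathcal H^\infty$ with $|f|_\kappa<\infty$, the problem \eqref{lin} has a flat solution $w\in\mathcal H^\infty$ such that
\begin{equation}\label{loss}
\cM_{\kappa'}(w)+\sum_{j\le2}\|\p_y^jw\|_{0,\kappa'}\le C(\kappa-\kappa')^{-N}|f|_\kappa .
\end{equation}
The constants $C$ and $N$ depend only on $M,\kappa_*,\Lambda$.
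\end{proposition}
\begin{proof}
We shall use the elementary bound
\begin{equation}\label{cauchy}
\|a\|_{r,\kappa_2}\le C_r(\kappa_1-\kappa_2)^{-r}\|a\|_{0,\kappa_1},\qquad\kappa_2<\kappa_1\le1 .
\end{equation}
In particular $\|f\|_6<\infty$ at the radius $\bar\kappa=(\kappa+\kappa')/2$.

Choose $s'\in(1,s)$ with $s'\le\frac32$. Let $u^\epsilon$ and $f^\epsilon$ be the convolutions of $u$ and $f$ in $(t,x)$ with a nonnegative mollifier of Gevrey class $s'$, supported in $\{0<t<\epsilon,\ |x|<\epsilon\}$. Then $f^\epsilon$ is flat. Since $\rho$ is nonincreasing in $t$, on $[0,T]$ we have $\cM_{\bar\kappa}(u^\epsilon)\le M$ and $\|f^\epsilon\|_{6,\bar\kappa}\le\|f\|_{6,\bar\kappa}$.

For fixed $\epsilon$, let $\|\cdot\|'_r$ denote the norms with index $s'$ and the following parameters. The radius is so small that the norms of $u^\epsilon$ and $f^\epsilon$ are finite. The rate $\Lambda'$ is so large that Lemma \ref{lem:basic} applies. The parameter $\mu$ is free. By \eqref{prod} and \eqref{gain1},
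\[
\|w\cdot\nabla u^\epsilon+v[w]\p_yu^\epsilon\|'_1\le C_\epsilon\|w\|'_{3/2}.
\]
Lemma \ref{lem:basic} and interpolation give $\|(a,b)\|'_{3/2}\le C_\epsilon\mu^{-1/2}\|(F,G)\|'_1$. For large $\mu$, iteration on the right side of \eqref{lin} therefore converges to a flat solution $(w^\epsilon,S^\epsilon)$ of the mollified problem.

The equations express $\p_y(w^\epsilon,S^\epsilon)$ through tangential derivatives, so by induction $w^\epsilon\in\mathcal H^\infty$. Since $s'<s$, all the norms of index $s$ of $w^\epsilon$ and $\p_yw^\epsilon$ are finite. Proposition \ref{prop:apriori} now gives a bound independent of $\epsilon$. A weak limit solves \eqref{lin}, obeys the same bound, and lies in $\mathcal H^\infty$ by the same induction.

So far we have bounded $w$ and $\p_yw$ at the radius $\bar\kappa$. Next use $\p_y^2w=(\p_t+1)(g-f)$ and $\p_y^3w=(\p_t+1)(\p_yg-\p_yf)$, with $\p_yg$ given by \eqref{zeta}. Finitely many applications of \eqref{prod}, \eqref{gain1} and \eqref{cauchy} bound $\|\p_y^jw\|_{r,\kappa'}$, for $j\le3$ and any fixed $r$, by the right side of \eqref{loss}.

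Finally, for flat $c$, Sobolev's inequality on $(-\infty,T)\times\Omega$ gives $[c]\le C(\|c\|_{r_0}+\|\p_yc\|_{r_0})$ for a fixed $r_0$, with $C$ independent of $T$. Indeed, differentiating the weight and passing from $\ell^2$ to $\ell^1$ cost only fixed powers of $m+1$. This bounds $\cM_{\kappa'}(w)$.
\end{proof}

\subsection{The nonlinear system.}
\begin{proof}[Proof of Theorem \ref{thm:wp}]
\emph{An approximate solution.} By Lemma \ref{lem:transfer}, there are $K_1,R_1>0$, depending only on $K$ and $R$, such that
\begin{equation}\label{jets}
\|u^{(n)}\|_{G^s_{R_1}}\le K_1R_1^{-n}n!^s .
\end{equation}
We use Borel's theorem in Gevrey classes \cite{Ca,Pe}. It states that for $s>1$ and $r>0$ there are $C,r'>0$ such that every sequence with $|c_n|\le r^{-n}n!^s$ is the sequence of derivatives at $0$ of some $\varphi\in C^\infty([-1,1])$ with $|\varphi^{(j)}|\le C(r')^{-j}j!^s$. Applying it with $r=R_1/2$ to sequences with one nonzero entry, we obtain functions $\varphi_n$ such that
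\[
\varphi_n^{(j)}(0)=\delta_{jn},\qquad|\varphi_n^{(j)}|\le C(R_1/2)^nn!^{-s}(r')^{-j}j!^s.
\]
Then $u^a=\sum_nu^{(n)}\varphi_n(t)$ is of Gevrey class $s$ in all variables. It vanishes on the wall by compatibility, and $\cP(u^a)$ is flat.

Choose $\kappa_0$ small and $M$ large, depending only on $K$ and $R$, so that $\cM_{\kappa_0}(u^a)\le M-1$ and $|\cP(u^a)|_{\kappa_0}\le C\sqrt T$ for all $\Lambda$. Then fix $\Lambda$ by Proposition \ref{prop:apriori} with $\kappa_*=\kappa_0/4$, and let $T\le1/\Lambda$.

\smallskip\noindent\emph{Existence.} We use Newton's method in a scale of spaces, as in \cite{Mo}. Put $\kappa_n=\frac12\kappa_0(1+2^{-n})$ and $u^0=u^a$. Let $f^0$ be the flat solution of $(\p_t+1)f^0=-\cP(u^a)$. Given $u^n$ and $f^n$, let $w^n$ be the solution from Proposition \ref{prop:solve} with radii $\kappa_{n+1}<\kappa_n$, and set
\[
u^{n+1}=u^n+w^n,\qquad f^{n+1}=-w^n\cdot\nabla w^n-v[w^n]\p_yw^n .
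\]
As $\cP$ is quadratic, $\cP(u^n)=-(\p_t+1)f^n$ on $[0,T]$ for all $n$. By \eqref{prod},
\[
|f^{n+1}|_{\kappa_{n+1}}\le C\cM_{\kappa_{n+1}}(w^n)\sum_{j\le2}\|\p_y^jw^n\|_{0,\kappa_{n+1}}.
\]
Write $e_n=|f^n|_{\kappa_n}$. As long as $\cM_{\kappa_n}(u^n)\le M$, \eqref{loss} gives
\[
\cM_{\kappa_{n+1}}(w^n)+\sum_{j\le2}\|\p_y^jw^n\|_{0,\kappa_{n+1}}\le C_1^{n+1}e_n,\qquad e_{n+1}\le C_1^{n+1}e_n^2,
\]
with $C_1\ge1$ independent of $n$ and $T$. The numbers $\delta_n=C_1^{n+2}e_n$ satisfy $\delta_{n+1}\le\delta_n^2$. Choose $T$ so small that $\delta_0\le\frac12$. Then $\sum\delta_n\le1$, so the bound $\cM_{\kappa_n}(u^n)\le M$ persists. The sequence $u^n$ converges, at the radius $\kappa_0/2$, to a solution $u$ of \eqref{HP}.

The functions $u$, $\omega$ and $h$ satisfy Gevrey bounds in $(t,x)$, with values in $\jy^{-\ell}(L^2\cap L^\infty)(\Omega)$ and uniformly in time. The identity $\p_y^2u=(\p_t+1)h$ gives $u\in\mathcal H^\infty$ by induction. Lemma \ref{lem:transfer} then yields uniform Gevrey bounds in all variables.

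\smallskip\noindent\emph{Uniqueness.} Let $u$ and $\tilde u$ be two solutions in the stated class with the same data. They are smooth by the equation, and Gevrey in $t$ by Lemma \ref{lem:transfer}. Their difference is flat. Since $\cP$ is quadratic,
\begin{equation}\label{mid}
\cP'(\bar u)(u-\tilde u)=0,\qquad\bar u=\tfrac12(u+\tilde u).
\end{equation}
Proposition \ref{prop:apriori}, with a small radius, gives $u=\tilde u$ on an interval whose length depends only on the bounds for the two solutions. Repeating the argument covers $[0,T]$.

\smallskip\noindent\emph{Continuity.} Each $u^{(n)}$ is a polynomial in the data. We may assume that \eqref{jets} holds for all complex data of norm at most $2K$, since its proof uses neither reality nor compatibility. By Cauchy's inequality, $u^a$ is then a Lipschitz function of the data in the Gevrey norms used above.

Let $u$ and $\tilde u$ be the solutions for two data at distance $\eta$ in $G^s_R$. By \eqref{mid}, the flat function $w=u-\tilde u-(u^a-\tilde u^a)$ solves $\cP'(\bar u)w=-\cP'(\bar u)(u^a-\tilde u^a)$. Proposition \ref{prop:apriori} at the radius $\kappa_0/4$ gives $\|w\|_4\le C\eta$. Hence $\|\jy^\ell(u-\tilde u)\|_{L^2((0,T)\times\Omega)}\le C\eta$. Interpolating with the uniform Gevrey bounds and decreasing $R'$ proves continuity.
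\end{proof}

\section{Ill-posedness in Gevrey-$3+$ class}
We now prove Theorem \ref{thm:ill}. Put
\[
B=\tfrac12U_0''(y_0)\ne0,\qquad c=-U_1'(y_0)/U_0''(y_0)>0 .
\]
Thus $c$ is the initial speed of the critical point. On scales $k^{-1/3}$ in $t$ and $y$ around this point, the vorticity at frequency $nk$ will be compared with a solution of
\begin{equation}\label{model}
\p_\tau W=\cA_nW:=c\,\p_YW-inBY^2W+2inB\,\p_Y^{-2}W,\qquad \p_Y^{-1}:=\int_{-\infty}^Y .
\end{equation}
For $\gamma>0$, let $L^2_\gamma=L^2(\R,e^{-2\gamma Y}dY)$. In this section $\|\cdot\|$ denotes its norm. The first two terms of $\cA_n$ generate a transport group of norm $e^{c\gamma\tau}$ on $L^2_\gamma$, and $\p_Y^{-1}$ is bounded there. Hence $\cA_n$ generates a group. Integration along characteristics shows that every distributional solution of \eqref{model} in $L^\infty_{\rm loc}L^2_\gamma$ is given by this group.

\subsection{The model operator.}
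We find an unstable eigenvalue by rotating the variable until the problem becomes self-adjoint. This device is also used in \cite{GD}.

\begin{proposition}\label{prop:eigen}
There is $\lambda$ with $\sigma:=\re\lambda>0$ which is an eigenvalue of $\cA_1$ on $L^2_\gamma$ for all $0<\gamma<\sigma/c$.
\end{proposition}
\begin{proof}
By complex conjugation and scaling we may take $B=c=1$. For $E\ge0$ consider the quartic oscillator
\[
\mathcal Q_E=-\p_z^2+\tfrac14(E+z^2)^2-3z\qquad\text{on }L^2(\R).
\]
It has compact resolvent, and its lowest eigenvalue is continuous in $E$. For $E=0$, the Rayleigh quotient of $e^{-(z-1)^2}$ equals $1+\frac{43}{64}-3<0$. For $E=3$, the potential is at least $\frac94+\frac32z^2-3z>0$. So there are $E\in(0,3)$ and a nonzero $\chi\in L^2(\R)$ with $\mathcal Q_E\chi=0$. The function $\chi$ is entire.

We use the following fact \cite[Theorem 6.1]{Si}. Let $P$ be a quartic polynomial with positive leading coefficient, and let $\Phi$ be a primitive of the polynomial part of $\sqrt P$ at $+\infty$. A solution of $\chi''=P\chi$ that decays along the positive real axis satisfies $|\chi|+|\chi'|\le C(1+|z|)^C|e^{-\Phi}|$ in each closed subsector of $|\arg z|<\pi/2$. In our case $\Phi=z^3/6+Ez/2$. Applying the fact to $\chi(z)$ and to $\chi(-z)$ gives
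\begin{equation}\label{sector}
|\chi(z)|+|\chi'(z)|\le C(1+|z|)^C|e^{\mp\Phi(z)}|\qquad\text{for }|\arg(\pm z)|\le\pi/4 .
\end{equation}

The function $\psi=e^\Phi\chi$ solves $\psi''=(E+z^2)\psi'-2z\psi$. Put $\lambda=e^{i\pi/6}E$ and $\Psi(Y)=\psi(e^{i\pi/6}Y)$. Then
\begin{equation}\label{Psi}
\Psi''=(\lambda+iY^2)\Psi'-2iY\Psi,\qquad 2\Phi(e^{i\pi/6}Y)=\tfrac i3Y^3+\lambda Y .
\end{equation}
By \eqref{sector} and \eqref{Psi}, the functions $\Psi,\Psi',\Psi''$ grow at most polynomially as $Y\to+\infty$, and are $O(|Y|^Ce^{\sigma Y})$ as $Y\to-\infty$. Thus $W=\Psi''$ belongs to $L^2_\gamma$ for $0<\gamma<\sigma$, and $\p_Y^{-2}W=\Psi\neq0$. Differentiating the first identity in \eqref{Psi} gives $\cA_1W=\lambda W$.
\end{proof}

The next lemma shows that shearing makes the nonlocal term small away from the critical point.

\begin{lemma}[Compactness]\label{lem:compact}
Let $J$ be a compact interval and $L_k\to\infty$. Let $W^k$ be bounded in $C(J;L^2_\gamma)$, with $W^k\rightharpoonup0$ and $\mathbf 1_{|Y|>L_k/2}W^k\to0$ in $L^2(J;L^2_\gamma)$. Suppose that for $|Y|<L_k$
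\[
\p_\tau W^k+iP^kW^k=\p_YF_1^k+F_2^k ,
\]
where $F_1^k,F_2^k$ are bounded in $L^2(J;L^2_\gamma)$. Suppose also that $P^k$ is real and smooth, that $P^k=\p_YP^k=0$ at $Y=0$, and that $C^{-1}\le|\p_Y^2P^k|\le C$ in this region. Then $\p_Y^{-2}W^k\to0$ in $L^2(J;L^2_\gamma)$.
\end{lemma}
\begin{proof}
We omit the index $k$. Take $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\vartheta(Y-j)=1$, and put $Z_j=\vartheta(Y-j)e^{-\gamma Y}W$. Since $e^{-\gamma Y}\p_Y^{-2}W=(\p_Y+\gamma)^{-2}(e^{-\gamma Y}W)$,
\[
\|\p_Y^{-2}W\|^2\le C\|e^{-\gamma Y}W\|_{H^{-1}}^2\le C\sum_j\|Z_j\|_{H^{-1}}^2 .
\]
For fixed $j$, the sequence $\p_\tau Z_j$ is bounded in $L^2H^{-1}$. By the Aubin--Lions lemma, $Z_j\to0$ in $L^2H^{-1}$. The sum over $|j|>L_k-1$ tends to zero by assumption.

For $1\le|j|\le L_k-1$, expand $P$ to first order at $Y=j$. The remainder is bounded on the support of $Z_j$, so
\[
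\p_\tau Z_j+i\big(p_{0,j}(\tau)+p_{1,j}(\tau)Y\big)Z_j=\Gamma_j,\qquad\sum_j\|\Gamma_j\|^2_{L^2H^{-1}}\le C .
\]
Here $p_{0,j}$ is real, and $p_{1,j}=\p_YP(\tau,j)$ has constant sign and size comparable to $|j|$. For $K\ge1$, let $m(\eta)=\arctan\eta-\arctan(\eta/K)$. Then
\[
|m|\le\frac\pi2,\qquad|\eta m|\le K,\qquad m'\ge\frac1{1+\eta^2}-\frac1K.
\]
Taking the Fourier transform in $Y$ gives
\[
\frac d{d\tau}\int m|\hat Z_j|^2d\eta+p_{1,j}\int m'|\hat Z_j|^2d\eta=2\re\int m\,\hat\Gamma_j\overline{\hat Z_j}\,d\eta .
\]
Multiply by $|j|^{-1}\operatorname{sgn}p_{1,j}$, integrate over $J$, and sum over $j_0\le|j|\le L_k-1$. We get
\[
\sum_{j_0\le|j|\le L_k-1}\|Z_j\|^2_{L^2H^{-1}}\le C\Big(\frac1K+\frac K{j_0}\Big).
\]
Take $K=\sqrt{j_0}$, let $k\to\infty$, and then let $j_0\to\infty$.
\end{proof}

\begin{corollary}\label{cor:dich}
Let $0<\gamma<\sigma/(2c)$.
\begin{enumerate}
\item[(i)] For all but countably many $\beta>c\gamma$, and all $n\ge1$, the only solution of \eqref{model} on $\R$ with $\|W(\tau)\|\le e^{\beta\tau}$ for all $\tau$ is zero.
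\item[(ii)] There is a compactly supported $\phi$ of Gevrey class $2$ such that $e^{-3\sigma\tau/4}\|e^{\tau\cA_1}\phi'\|$ is unbounded on $\tau\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem: compact} to solutions of \eqref{model} with weakly null data, choosing $L_k$ large enough. By Duhamel's formula, $e^{\cA_n}$ is then the sum of an operator of norm $e^{c\gamma}$ and a compact operator. Its spectrum outside the closed disc of radius $e^{c\gamma}$ is therefore countable. So for all but countably many $\beta>c\gamma$, the operator $e^{-\beta}e^{\cA_n}$ has no spectrum on the unit circle. Such an operator has no nonzero bounded two-sided orbit, which proves (i).

Choose such a $\beta$ in $(3\sigma/4,\sigma)$. By Proposition \ref{prop:eigen}, the Riesz projection $\Pi$ for the spectrum of $e^{\cA_1}$ outside the disc of radius $e^\beta$ is nonzero. The derivatives of compactly supported Gevrey-2 functions are dense in $L^2_\gamma$, because $\p_Y+\gamma$ maps $H^1(\R)$ isomorphically onto $L^2(\R)$. Any such $\phi$ with $\Pi\phi'\ne0$ satisfies (ii).
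\end{proof}

\subsection{The monotone region.}
No uniqueness theorem is available for $s>3$. We therefore have to show directly that a perturbation stays near the critical point on its lower side. We use the cancellation of \cite{AWXY,MW}.

\begin{lemma}\label{lem:mono}
Let $u$ be a smooth solution of \eqref{HP} on $[0,t_1]\times\T\times\R_+$ whose data are independent of $x$ for $y\le y_1$. Let $C_1\ge1+\|v\|_{L^\infty}$, and suppose that $\omega\ne0$ in $\Delta=\{0\le t\le t_1,\ 0\le y\le y_1-C_1t\}$. Then $\p_xu=0$ in $\Delta$.
\end{lemma}
\begin{proof}
Put $w=\p_xu$, $g=\p_xh$, $\nu=\p_y\omega/\omega$ and $\xi=\p_yw-\nu w$. Differentiate $Du=h$ and \eqref{vort} in $x$. The terms containing $\p_xv$ cancel in the equation for $\xi$, and we get
\begin{align*}
D\xi-\p_yg&=-\nu g+(\nu\p_xu-\p_x\omega-D\nu)w,\\
(\p_t+1)g-\p_y\xi&=\nu\xi+(\p_y\nu+\nu^2)w .
\end{align*}
Since $w=\omega\int_0^y\xi/\omega\,dy'$, the $L^2$ norm of $w$ on a time slice of $\Delta$ is bounded by a constant times that of $\xi$. Test with $(\xi,g)$. There is no flux through the wall, where $g=v=0$. The flux through the upper boundary has the favorable sign, by the choice of $C_1$. Since $\xi=g=0$ initially, Gronwall's inequality gives $\xi=0$, and hence $w=0$.
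\end{proof}

\subsection{Conclusion.}
\begin{proof}[Proof of Theorem \ref{thm:ill}]
\emph{The data.} By \eqref{shear}, there is $c_0>0$ with $|U_0'(y)|\ge c_0(y_0-y)$ on $[0,y_0]$. Moreover $U_0(y_0)\ne0$, since $U_0(0)=0$. Set
\[
C_1=2+\frac{1+\|U_1'\|_{L^\infty}}{c_0},\qquad C_2=C_1+c+1,\qquad\gamma=\frac\sigma{4C_2}.
\]
Take $\phi$ from Corollary \ref{cor:dich}, with support in $(-C_0,C_0)$. For $\varepsilon_k=\exp(-Ak^{1/s})$, define
\begin{align*}
u_0^k&=U_0+2\varepsilon_kk^{-1/3}\re\big(e^{ikx}\phi(k^{1/3}(y-y_0))\big),\\
u_1^k&=U_1-u_0^k\p_xu_0^k-v[u_0^k]\p_yu_0^k .
\end{align*}
The second formula ensures that $h|_{t=0}=U_1$. For large $k$ the data agree with $(U_0,U_1)$ near the wall, so they are compatible.

For any fixed $L$, since $3(s-2)\ge s$,
\[
\frac{L^{i+j}k^{i+j/3}j!^2}{(i+j)!^s}\le\frac{(Lk)^i}{i!^s}\cdot\frac{(Lk^{1/3})^j}{j!^{s-2}}\le\exp(C_Lk^{1/s}).
\]
Also, $U_0$ belongs to the class of index $s$ with every radius. By Leibniz's rule, the data therefore converge to $(U_0,U_1)$ in $G^s_R$ if $A$ is large enough. We fix such an $A$ and put
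\[
\tau_k=16\sigma^{-1}Ak^{1/s},\qquad t_k=k^{-1/3}\tau_k .
\]

Suppose that \eqref{inflate} fails. Then, for some $R'$ and along a subsequence, the norms in \eqref{inflate} are bounded. We shall derive a contradiction. We omit the superscript $k$, take $k$ large, and let the constants $C$ depend on the assumed bound.

\smallskip\noindent\emph{Consequences of the bound.} By the equation, every derivative of $u$ in $(t,x,y)$ is bounded on $[0,t_k]\times\Omega$, uniformly in $k$. Write
\[
u=V(t,y)+\sum_{n\ne0}\hat u_n(t,y)e^{inkx},\qquad\psi_n=\int_0^y\hat u_n\,dy',
\]
and let $\omega_n,h_n$ be the corresponding coefficients of $\omega,h$. The Gevrey bound gives $\theta>0$ such that
\begin{equation}\label{modes}
\|(\psi_n,\hat u_n,\omega_n,\p_y\omega_n)\|_{L^\infty}\le Ce^{-\theta(|n|k)^{1/s}},\qquad n\ne0 .
\end{equation}

Since $t_k\to0$, we have $|v|\le1$ and $|\p_t\omega|\le1+\|U_1'\|_{L^\infty}$ on $[0,t_k]$. By the choice of $C_1$, Lemma \ref{lem:mono} applies with $y_1=y_0-C_0k^{-1/3}$. Thus all nonzero modes vanish for $y\le y_1-C_1t$. We extend them by zero to $y<0$.

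By the implicit function theorem, $\p_yV(t,\cdot)$ has a zero $a(t)$ with $a(0)=y_0$. Uniformly on $[0,t_k]$,
\[
a\to y_0,\qquad\dot a\to c,\qquad V(t,a(t))\to U_0(y_0)\ne0 .
\]
Introduce
\begin{gather*}
\tau=k^{1/3}t,\qquad Y=k^{1/3}(y-a(t)),\qquad P=k^{2/3}\big(V(t,y)-V(t,a(t))\big),\\
(W_n,H_n)(\tau,Y)=\exp\Big(ink\int_0^tV(t',a(t'))\,dt'\Big)(\omega_n,h_n)(t,y).
\end{gather*}
The function $\p_Y^2P$ is uniformly bounded. For a fixed small $\delta>0$, it lies between $B$ and $3B$ when $|Y|\le\delta k^{1/3}$. Moreover $P\to BY^2$ in $C^2_{\rm loc}(\R_Y)$, uniformly in $\tau\le\tau_k$. Finally,
\begin{equation}\label{supp}
W_n=H_n=0\qquad\text{for }Y\le-C_0-C_2\tau .
\end{equation}

\smallskip\noindent\emph{Reduction to finitely many modes.} For $n\ge1$, the system \eqref{vort} becomes
\begin{align}
(\p_\tau-\dot a\p_Y+inP)W_n-in(\p_Y^2P)\p_Y^{-2}W_n&=\p_YH_n+F_n,\label{W}\\
\big(\p_\tau-\dot a\p_Y+k^{-1/3}-ink^{2/3}V(t,a)\big)H_n&=\p_YW_n ,\label{H}
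\end{align}
where
\[
|F_n|\le k^{2/3}\sum_{j\ne0,n}\Big(|n-j|\,|\hat u_j|\,|\omega_{n-j}|+|j|\,|\psi_j|\,|\p_y\omega_{n-j}|\Big).
\]
Fix $N$ with $\theta N^{1/s}\ge7A$, and define
\[
\cN(\tau)^2=\sum_{n=1}^N\big(\|W_n(\tau)\|^2+\|H_n(\tau)\|^2\big).
\]
Then $\cN(0)=\varepsilon_k\|\phi'\|$. By \eqref{supp} and the boundedness of $\omega$ and $h$,
\begin{equation}\label{upper}
\cN(\tau)\le Ce^{\gamma C_2\tau}=Ce^{\sigma\tau/4}.
\end{equation}

We claim that
\begin{equation}\label{F}
\|F_n(\tau)\|\le o(1)\,\cN(\tau)+C\varepsilon_k^2,\qquad1\le n\le N,\quad\tau\le\tau_k .
\end{equation}
For $|j|\le N$, the factors $\hat u_j$ and $\psi_j$ are bounded in $L^2_\gamma$ by $C\cN$, and we estimate the other factor by \eqref{modes}. For $|j|>N$ we use \eqref{modes} for both factors, so these terms sum to $O(\varepsilon_k^7)$ in $L^\infty$. By \eqref{supp}, passing to $L^2_\gamma$ costs at most $Ce^{\sigma\tau_k/4}=C\varepsilon_k^{-4}$. This proves \eqref{F}.

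Test \eqref{W} and \eqref{H} with $(W_n,H_n)$ in $L^2_\gamma$ and take real parts. The terms with imaginary coefficients $inP$ and $ink^{2/3}V$ drop out. The derivatives in $Y$ contribute at most $\gamma(\dot a+1)\cN^2$. Since $\gamma(c+2)<\sigma/4$, we obtain
\begin{equation}\label{energy}
\cN'\le\frac\sigma4\cN+C\sum_{n=1}^N\|\p_Y^{-2}W_n\|+C\varepsilon_k^2 .
\end{equation}

\smallskip\noindent\emph{Passage to the limit.} Choose $\beta\in(\sigma/2,3\sigma/4)$ as in Corollary \ref{cor:dich}(i). Let $\tau_k^*$ maximize $e^{-\beta\tau}\cN(\tau)$ on $[0,\tau_k]$, and put $\cN_*=\cN(\tau_k^*)$. Then $\cN_*\ge\varepsilon_k\|\phi'\|$. By \eqref{upper}, $e^{-\beta\tau}\cN(\tau)\le C\varepsilon_k^2$ for $\tau\ge\tau_k/2$, so $\tau_k^*\le\tau_k/2$.

The functions
\[
(\widetilde W_n,\widetilde H_n)(\tau)=\cN_*^{-1}(W_n,H_n)(\tau_k^*+\tau),\qquad 1\le n\le N,
\]
have total norm at most $e^{\beta\tau}$ for $-\tau_k^*\le\tau\le\tau_k/2$, and total norm $1$ at $\tau=0$. Pass to a subsequence that converges weakly on bounded time intervals. Dividing \eqref{H} by $k^{2/3}$ and using $U_0(y_0)\ne0$, we see that $\widetilde H_n\rightharpoonup0$. By \eqref{W} and \eqref{F}, the limit of $\widetilde W_n$ solves \eqref{model}. After a further extraction there are two cases.

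Suppose first that $\tau_k^*$ is bounded. Then \eqref{energy} and Gronwall's inequality give $\cN_*\le C\varepsilon_k$, so $\cN(\tau)\le C\varepsilon_ke^{\beta\tau}$ on $[0,\tau_k]$. Since $W_1(0)=\varepsilon_k\phi'$, the weak limit of $W_1/\varepsilon_k$ is $e^{\tau\cA_1}\phi'$. It is $O(e^{\beta\tau})$, which contradicts Corollary \ref{cor:dich}(ii).

Suppose next that $\tau_k^*\to\infty$. Then the limits are defined for all $\tau\in\R$, and they vanish by Corollary \ref{cor:dich}(i). We apply Lemma \ref{lem:compact} to \eqref{W} on $J=[-1,0]$, with $L_k=\delta k^{1/3}$. Its hypothesis on the region $|Y|>L_k/2$ holds because $s>3$. Indeed, $\widetilde W_n$ vanishes for $Y<-L_k/2$ by \eqref{supp}, and its norm on $Y>L_k/2$ is at most $C\varepsilon_k^{-1}e^{-\gamma L_k/2}\to0$. Thus $\p_Y^{-2}\widetilde W_n\to0$ in $L^2(J;L^2_\gamma)$. Integrating \eqref{energy} over $[\tau_k^*-1,\tau_k^*]$ now gives
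\[
1\le e^{\sigma/4}e^{-\beta}+o(1),
\]
which is impossible because $\beta>\sigma/2$.
\end{proof}

\section{Ill-posedness of the semilinear systems in Gevrey-$2+$ class}
For \eqref{SL}, the instability comes from the operator $\p_t^2+\p_t-\p_y^2+U\p_x$, as in \cite[Section 5]{RZ}. We choose a shear flow $U$ with a plateau, on which the growth is explicit. We also make its slope small enough for Hardy's inequality to control the nonlocal term. The nonlinear solution is a power series in the amplitude, in the manner of \cite{Gr,Me}.

\begin{proof}[Proof of Theorem \ref{thm:sl}]
Let $\mathrm d(y)=\operatorname{dist}(y,\p I)$. The function $1/\mathrm d$ is not integrable at either end of $I$. We can therefore choose a Gevrey-2 function $X_0$, compactly supported in $I$, such that
\[
0\le X_0\le1,\qquad X_0=1\ \text{ on }[\tfrac14,\tfrac34],\qquad|\mathrm dX_0'|\le\tfrac1{20}.
\]
Let $X$ solve $\p_t^2X+\p_tX=\p_y^2X$ with data $(X_0,0)$. For $t\le t_0$, with $t_0\le\frac1{20}$ small, $X$ remains compactly supported in $I$, equals $1$ on $[0.3,0.7]$, and satisfies
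\begin{equation}\label{X}
\big(1+\|X\|_{L^\infty}^2\big)^{1/2}+2\|\mathrm d\,\p_yX\|_{L^\infty}\le\tfrac54\sqrt2 .
\end{equation}
Put $A=1/\log k$, $U=AX$ and $\sigma=\sqrt{Ak/2}$. Then $U$ solves \eqref{SL}.

\smallskip\noindent\emph{The linear estimate.} At frequency $nk$ the linearized equation is
\begin{equation}\label{sllin}
\p_t^2w+\p_tw-\p_y^2w+inkUw-ink\,\p_yU\int_0^yw\,dy'+ink\,p_n(t)=F,\qquad w|_{\p I}=0 .
\end{equation}
On the half-line $p_n=0$. In the strip, for $n\ne0$, it is the Lagrange multiplier for the constraint $\int_0^1w\,dy=0$. In both cases \eqref{sllin} is a bounded perturbation of an abstract wave equation, so it is solvable in the energy space. The pressure does not enter the energy identity.

For an integer $j\ge\max(1,|n|)$, set
\[
e_j(w)^2=\|\p_tw\|_{L^2}^2+\|\p_yw\|_{L^2}^2+jAk\|w\|_{L^2}^2 .
\]
For $n\neq0$ we have Hardy's inequality $\|\mathrm d^{-1}\int_0^yw\|_{L^2}\le2\|w\|_{L^2}$. With \eqref{X} it gives
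\[
\Big\|(jAk-inkU)w+ink\,\p_yU\int_0^yw\Big\|_{L^2}\le\tfrac54\sqrt2\,jAk\|w\|_{L^2}.
\]
Testing \eqref{sllin} with $\p_tw$, we conclude that
\begin{equation}\label{slen}
\frac d{dt}e_j(w)\le\tfrac54\sqrt j\,\sigma\,e_j(w)+\|F\|_{L^2}.
\end{equation}

\smallskip\noindent\emph{The growing mode.} Take a Gevrey-2 function $\phi$ supported in $[0.4,0.6]$, with $\int\phi=0$ and $\int y\phi=1$. Let $\lambda=-\frac12+(\frac14-iAk)^{1/2}$, so that $\re\lambda\ge\sigma-\frac12$. Let $\varphi$ solve
\[
\p_t^2\varphi+\p_t\varphi-\p_y^2\varphi+iAk\varphi=0,\qquad(\varphi,\p_t\varphi)|_{t=0}=(\phi,\lambda\phi).
\]
For $t\le t_0$ it is supported in the plateau of $U$. Its first two moments solve ordinary differential equations, which give
\begin{equation}\label{mom}
\int\varphi\,dy=0,\qquad\int y\varphi\,dy=e^{\lambda t}.
\end{equation}
Hence $\varphi$ solves \eqref{sllin} with $n=1$ and $F=p_1=0$. For this function \eqref{slen} holds without the factor $\frac54$, so $e_1(\varphi)\le C\sqrt k\,e^{\sigma t}$.

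\smallskip\noindent\emph{The nonlinear solution.} Put $w^{(1)}=2\re(e^{ikx}\varphi)$. For $j\ge2$, let $w^{(j)}$ solve the linearized equation with zero data and source
\[
-\sum_{i=1}^{j-1}\Big(w^{(i)}\p_xw^{(j-i)}+v[w^{(i)}]\p_yw^{(j-i)}\Big).
\]
The function $w^{(j)}$ contains only the frequencies $nk$ with $|n|\le j$. On the half-line, finite speed of propagation shows that it vanishes for $y\ge\max\operatorname{supp}X_0+t$.

Let $E_j$ be the sum of $e_j$ over the Fourier coefficients of $w^{(j)}$. The sum of the $L^2$ norms of the coefficients of the source is at most $Cjk\sum_iE_iE_{j-i}$. For $j\ge2$ we have $j-\frac54\sqrt j\ge j/10$. Thus \eqref{slen} gives $E_j\le c_je^{j\sigma t}$, where
\[
c_1=C\sqrt k,\qquad c_j=Ck\sum_{i=1}^{j-1}c_ic_{j-i}.
\]
This is the Catalan recursion, so $c_j\le C\sqrt k\,(Ck^{3/2})^{j-1}$.

Let $\varepsilon=\exp(-\sqrt k/\log k)$, and define $t_k$ by $\varepsilon e^{\sigma t_k}=k^{-3}$. Then $0<t_k\le(2/\log k)^{1/2}$ for large $k$. The series
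\[
u^k=U+\sum_{j\ge1}\varepsilon^jw^{(j)}
\]
converges geometrically on $[0,t_k]$ to a solution of \eqref{SL} that is analytic in $x$. Its data are
\[
(AX_0,0)+2\varepsilon\re\big(e^{ikx}(\phi,\lambda\phi)\big),
\]
and they tend to zero in every $G^s_R$ with $s>2$.

At time $t_k$ the terms with $j\ge2$ are $O(k^{-4})$ in $L^2$. By \eqref{mom}, the term with $j=1$ has norm at least $k^{-3}/C$. Looking at the frequency $k$, we obtain $\|\p_x^4u^k(t_k)\|_{L^2}\ge k/C$.
\end{proof}

\section{Appendix: Estimates in Gevrey spaces}

\begin{lemma}\label{lem:tools}
The estimates \eqref{prod}, \eqref{gain1} and \eqref{gain2} hold.
\end{lemma}
\begin{proof}
We have $|\p^m(ca)|\le\sum_j\binom mj|\p^jc||\p^{m-j}a|$, and for $0\le r\le10$
\begin{equation}\label{leib}
\binom mj\frac{(m+1)^r\rho^{m+1}}{m!^s}\le\frac{(j+1)^{10}\rho^j}{j!^s}\cdot\frac{(m-j+1)^r\rho^{m-j+1}}{(m-j)!^s}.
\end{equation}
Young's inequality for sequences gives the first part of \eqref{prod}. The second part follows by shifting $m$.

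Put $\theta=\dv w$. We claim that
\begin{align}
\|c\,v[w]\|_{r+1}&\le C[c]\,\|\jy^{-2}\theta\|_r,\label{A1}\\
\|\jy^{-2}\theta\|_{r+1}&\le C\big(\|\theta\|_r+\|\p_y\theta\|_r\big)\qquad\text{if }\theta|_{y=0}=0.\label{A2}
\end{align}
These two bounds imply \eqref{gain1} and \eqref{gain2}.

Fix $(t,x)$ and $m$, and let $\Theta=\rho^{m+1}\jy^{\ell-2}|\p^m\theta|$. Since $\ell\ge5$,
\[
\rho^{m+1}|\p^mv[w]|(y)\le\int_0^y\exp\Big(-\frac{(m+1)(y-y')}{\jy\langle y'\rangle}\Big)\frac{\Theta(y')}{\langle y'\rangle^3}\,dy' .
\]
Where $y-y'\le1$, the weights $\jy$ and $\langle y'\rangle$ are comparable. The integrals of this part of the kernel in $y$ and in $y'$ are then at most $C/(m+1)$, and Schur's test applies. Where $y-y'>1$, we have $(y-y')/\jy\ge1/(2\langle y'\rangle)$. There the kernel is at most $2/((m+1)\langle y'\rangle)$, which is square integrable in $y'$. Hence
\[
\|\rho^{m+1}\p^mv[w]\|_{L^2_y+L^\infty_y}\le\frac C{m+1}\|\Theta\|_{L^2_y}.
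\]
Together with \eqref{leib} and the definition of $[c]$, this proves \eqref{A1}.

For \eqref{A2}, let $Z=\rho^{m+1}\jy^{\ell-1}\p^m\theta$. Then $Z|_{y=0}=0$ and
\[
\p_yZ+\frac{m+1}{\jy^2}Z=\rho^{m+1}\p_y\big(\jy^{\ell-1}\p^m\theta\big).
\]
Multiply by $Z$ and integrate in $y$. The Cauchy--Schwarz inequality gives
\[
(m+1)\|\jy^{-1}Z\|_{L^2_y}\le C\|\rho^{m+1}\jy^\ell\p^m(\theta,\p_y\theta)\|_{L^2_y},
\]
and \eqref{A2} follows.
\end{proof}

The last lemma is a majorant argument of Cauchy--Kovalevskaya type. Put $\|a\|_*=\|\jy^\ell a\|_{L^2(\Omega)\cap L^\infty(\Omega)}$ and $M_k=k!^s/(k+1)^5$. By Sobolev's inequality, Gevrey bounds written with $\|\cdot\|_*$ and $M_k$ are equivalent to those defining $G^s_R$, up to a change of radius.

\begin{lemma}\label{lem:transfer}
Let $1<s\le3$, and let $W=(u,\omega,h)$ correspond to a solution $u\in\mathcal H^\infty$ of $\cP(u)=0$. Let $\tau$ be one of the variables $t,y$, and let $\xi$ denote the remaining variables among $(t,x,y)$. Suppose that, at a given time and for some $B\ge1$,
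\[
\|\p_\xi^\alpha W\|_*\le KB^{|\alpha|}M_{|\alpha|}\qquad\text{for all }\alpha.
\]
Then at that time, with $A=C(1+KB)$,
\[
\|\p_\tau^n\p_\xi^\alpha W\|_*\le KA^nB^{n+|\alpha|}M_{n+|\alpha|}\qquad\text{for all }n,\alpha .
\]
For $\tau=t$, the same holds for the formal time derivatives computed from real or complex initial data.
\end{lemma}
\begin{proof}
In both cases $\p_\tau W$ is a linear combination of components of $(W,\p_\xi W)$, of products of two such components, and of products of one such component with $v$. For $\tau=t$ this follows from $Du=h$ and \eqref{vort}. For $\tau=y$, use $\p_yu=\omega$, and substitute $\p_y\omega=(\p_t+1)h$ in the first equation of \eqref{vort}.

We have $M_k\le CM_{k+1}$ and, since $1<s\le3$,
\[
\sum_{j=0}^k\binom kj\frac{M_{j+1}M_{k-j+1}}{M_{k+1}}\le C\sum_{j=0}^k\big(1+\min(j,k-j)\big)^{s-5}\le C .
\]
Assume the conclusion for at most $n$ derivatives in $\tau$. Consider a derivative of total order $j$ that contains $i\le n$ derivatives in $\tau$. Applied to $W$ or $\p_\xi W$, it is bounded in $\|\cdot\|_*$ by $CKA^iB^{j+1}M_{j+1}$. Applied to $v$, it obeys the same bound in $L^\infty$, because $\p_yv=-\dv u$ and $\|\int_0^ya\|_{L^\infty}\le\|a\|_*$. With $k=n+|\alpha|$, Leibniz's rule now gives
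\[
\|\p_\tau^{n+1}\p_\xi^\alpha W\|_*\le C(1+KB)\,KA^nB^{k+1}M_{k+1},
\]
which closes the induction.
\end{proof}

\end{document}
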